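\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{A Short Proof of the Inversion Theorem for Stratonovich's Signatures of Hypoelliptic Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Geng and Qian that the iterated Stratonovich integrals over $[0,1]$ of a multidimensional hypoelliptic diffusion almost surely determine its sample path. The proof uses standard stochastic calculus and H\"ormander's theorem on the existence of densities. It also shows that one of the three original assumptions can be dropped.
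\end{abstract}

\section{Introduction}

The signature of a continuous path $x:[0,1]\to\R^{N}$ of bounded variation is the family of its iterated integrals
\[
\int_{0<t_{1}<\cdots<t_{n}<1}dx_{t_{1}}^{j_{1}}\cdots dx_{t_{n}}^{j_{n}},\qquad n\geqslant0,\quad1\leqslant j_{1},\dots,j_{n}\leqslant N.
\]
B. Hambly and T. Lyons \cite{HL} showed that it determines $x$ up to tree-like equivalence. H. Boedihardjo, X. Geng, T. Lyons and D. Yang \cite{BGLY} extended this to weakly geometric rough paths. W. Schachermayer, J. Teichmann and V. Tissot-Daguette \cite{STT} recently gave an elementary proof of the Hambly--Lyons theorem.

For a random path one expects more, since tree-like pieces should not occur. Y. Le Jan and Z. Qian \cite{LQ} proved that multidimensional Brownian motion is almost surely determined by its Stratonovich signature, and X. Geng and Z. Qian \cite{GQ} proved the same for hypoelliptic diffusions. Both papers cut space into cubes separated by thin tunnels and read off the sequence of visited cubes from iterated integrals of $1$-forms. In \cite{GQ} the passage to the limit needs a tail bound for the number of visits, the Poisson kernel estimates of \cite{BKS}, and a squeeze theorem. Boedihardjo and Geng \cite{BG1} simplified the scheme. They take as a hypothesis that each cube carries a $1$-form whose integral is almost surely nonzero when the cube is visited. Geng and S. Wang \cite{GW} studied this hypothesis for equations driven by fractional Brownian motion, and obtained uniqueness in the elliptic and step-two cases.

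A second route is known for Brownian motion. One shows that the signature over $[0,t]$, as a path in $t$, does not intersect itself, and then appeals to \cite{BGLY}. Self-intersections were excluded by capacity estimates in \cite{BGLQ}, and through the tail asymptotics of the signature in \cite{BG2}, where the parametrization is recovered as well.

In this paper we prove the theorem of \cite{GQ} along the second route, without cubes, exit distributions, tail estimates or rough path theory. No uniqueness theorem for signatures is assumed. The main simplification is that a $1$-form only has to be non-degenerate at \emph{one prescribed point}, and a monomial in suitable coordinates achieves this. H\"ormander's theorem at rational times then excludes all self-intersections at once.

Several ideas are borrowed. Polynomial approximation of line integrals comes from \cite{HL,LQ}. Applying H\"ormander's theorem to the diffusion together with a line integral comes from \cite{LQ,GQ}, and it is remarked in \cite{BG1} that non-vanishing line integrals rule out tree-like paths. The idea of integrating $1$-forms along the signature path, and the fact that a simple signature path is determined by its end point, are due to \cite{BGLY}. Proposition \ref{prop:range} is a semimartingale version of that fact, proved with the Stone--Weierstrass theorem as in \cite{STT}. The pathwise approximation of quadratic variation used at the end is classical \cite{Ka}. To our knowledge, Lemma \ref{lem:form}, the proof of Proposition \ref{prop:simple} based on it, and the removal of Assumption (C) below are new.

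\section{Main result and idea of the proof}

Let $N\geqslant2$, let $W$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\mathcal{F},P)$, and let $X$ be the $\R^{N}$-valued solution of
\begin{equation}
dX_{t}=\sum_{\alpha=1}^{d}V_{\alpha}(X_{t})\circ dW_{t}^{\alpha}+V_{0}(X_{t})\,dt,\qquad X_{0}=0.\label{eq:sde}
\end{equation}
The \emph{admissible brackets} of length $1$ are $V_{1},\dots,V_{d}$. Those of length $n\geqslant2$ are the fields
\[
[V_{\alpha_{1}},[V_{\alpha_{2}},\dots,[V_{\alpha_{n-1}},V_{\alpha_{n}}]\dots]],\qquad0\leqslant\alpha_{1},\dots,\alpha_{n}\leqslant d.
\]
\emph{H\"ormander's condition} holds at $x$ if the admissible brackets span the tangent space at $x$. We assume throughout:

\medskip
(A) The fields $V_{0},\dots,V_{d}$ are smooth and bounded, with bounded derivatives of all orders.

(B) H\"ormander's condition holds at every point of $\R^{N}$.

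\begin{rem}
In \cite{GQ} there is a further Assumption (C): for some orthonormal basis $(e_{i})$, and for all $x$ and $i$, one of $V_{1}(x),\dots,V_{d}(x)$ is not orthogonal to $e_{i}$. We do not use it. For example, the fields $V_{0}=\partial_{1}$, $V_{1}=\sin(x^{1})\partial_{1}$, $V_{2}=\sin(x^{1})\partial_{2}$ on $\R^{2}$ satisfy (A) and (B) but not (C).
\end{rem}

For words $w$ in the letters $1,\dots,N$, define the iterated integrals $[w]_{t}$ by
\[
[\emptyset]_{t}=1,\qquad[wj]_{t}=\int_{0}^{t}[w]_{u}\circ dX_{u}^{j}.
\]
The family $S_{t}=([w]_{t})_{w}$, $0\leqslant t\leqslant1$, is the \emph{signature path}, and $S_{1}$ is the \emph{Stratonovich signature}. Since $[j]_{t}=X_{t}^{j}$, the point $S_{t}$ determines $X_{t}$. Let $\mathcal{F}_{1}$ and $\mathcal{G}_{1}$ be the $\sigma$-algebras generated by $(X_{t})_{0\leqslant t\leqslant1}$ and by $S_{1}$ respectively, each completed by the $P$-null sets.

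\begin{defn}
A \emph{piecewise linear trajectory} (P.L.T.) is a finite sequence $\mathcal{T}=(z_{0},\dots,z_{m})$ in $\R^{N}$ with $m\geqslant1$. A \emph{parametrization} of $\mathcal{T}$ is a partition $\sigma:0=t_{0}<\cdots<t_{m}=1$. We write $\mathcal{T}(\cdot|\sigma)$ for the path which equals $z_{k}$ at $t_{k}$ and is affine between these times. P.L.T.s $\mathcal{T}^{(n)}$ \emph{converge in trajectory} to a path $\gamma$ if
\[
\inf_{\sigma}\sup_{0\leqslant t\leqslant1}|\gamma_{t}-\mathcal{T}^{(n)}(t|\sigma)|\longrightarrow0.
\]
\end{defn}

The following are Theorems 2.1 and 2.2 of \cite{GQ}, without Assumption (C).

\begin{thm}\label{thm:main}
There are $\mathcal{G}_{1}$-measurable random variables $\mathcal{T}^{(n)}$, with values in the countable set of P.L.T.s in $\mathbb{Z}^{N}$, such that almost surely $\frac{1}{n}\mathcal{T}^{(n)}$ converges in trajectory to $(X_{t})_{0\leqslant t\leqslant1}$.
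\end{thm}

\begin{thm}\label{thm:sigma}
The $\sigma$-algebras $\mathcal{F}_{1}$ and $\mathcal{G}_{1}$ coincide.
\end{thm}

The proof has three steps.

(1) Line integrals along $S$ are limits of linear functions of $S$. Hence their values at time $1$ are $\mathcal{G}_{1}$-measurable, and they vanish over every loop of $S$.

(2) The path $S$ has no loops. Over a loop, $X$ would leave a point $x$ and come back to it. The integral of a $1$-form vanishing near $x$ does not change if the two end times are moved to nearby rationals. For a suitable form, H\"ormander's theorem shows that this integral is nonzero.

(3) Line integrals decide whether a given point lies on the arc $S([0,1])$. The arc gives $X$ up to reparametrization, and the quadratic variation gives the parametrization.

\section{Proof of the main result}

The only deep result we use is the probabilistic form of H\"ormander's theorem \cite{Ho}; see \cite[Theorem 2.3.2]{Nu}.

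\begin{thm}[H\"ormander]\label{thm:H}
Consider an equation of the form \eqref{eq:sde} on $\R^{m}$, with fields satisfying (A), started at an arbitrary point $y$. If H\"ormander's condition holds at the point $y$, then the solution at each time $t>0$ has an absolutely continuous law.
\end{thm}

Since $X$ is a strong solution, we may take $\Omega$ to be Wiener space and work with continuous Borel versions of all processes.

\subsection{Line integrals and an approximation result}

The path $S$ is continuous in the space $\T$ of real families indexed by words, with its metrizable product topology. Linear, polynomial and smooth functions on $\T$ are always understood to depend on finitely many coordinates.

\begin{lem}\label{lem:approx}
Let $h$ be a smooth function and $p$ a polynomial on $\T$, and put $Y_{t}=\int_{0}^{t}h(S)\circ dp(S)$. There are linear functions $\ell_{n}$ on $\T$ such that almost surely $\ell_{n}(S_{t})\to Y_{t}$ uniformly on $[0,1]$. In particular, $Y_{1}$ is $\mathcal{G}_{1}$-measurable, and almost surely $Y_{s}=Y_{t}$ for all $s,t$ with $S_{s}=S_{t}$.
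\end{lem}

\begin{proof}
Let $\mathcal{A}$ be the linear span of the processes $[w]$. The product rule
\[
[vi]_{t}[wj]_{t}=\int_{0}^{t}[v][wj]\circ dX^{i}+\int_{0}^{t}[vi][w]\circ dX^{j}
\]
and induction on the total length of the words show that $\mathcal{A}$ is an algebra. Since $\int Z\circ d[wj]=\int Z[w]\circ dX^{j}$, it contains $\int_{0}^{\cdot}Z\circ dZ'$ for all $Z,Z'\in\mathcal{A}$. Thus $Y\in\mathcal{A}$ when $h$ is a polynomial.

In general, take polynomials $h_{n}$ in the same variables as $h$ which converge to $h$ locally uniformly, together with their first derivatives. The It\^o form
\[
Y_{t}=\int_{0}^{t}h(S)\,dp(S)+\frac{1}{2}\sum_{w}\int_{0}^{t}\partial_{w}h(S)\,d\langle[w],p(S)\rangle
\]
shows that the corresponding integrals converge to $Y$ uniformly in probability. A subsequence converges uniformly almost surely.
\end{proof}

We also need the locality of the integral. If $F,G$ are continuous semimartingales, then almost surely, for all $s\leqslant t$,
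\begin{equation}
F\text{ or }G\text{ is constant on }[s,t]\quad\Longrightarrow\quad\int_{s}^{t}G\circ dF=G_{s}(F_{t}-F_{s}).\label{eq:local}
\end{equation}
For rational $s,t$ this is clear from the trapezoidal Riemann sums, and it extends to all $s,t$ by continuity.

\subsection{Constructing differential 1-forms and excluding loops}

For a compactly supported smooth $1$-form $\phi=\sum_{i}\phi_{i}dx^{i}$ on $\R^{N}$, put
\[
Y_{t}^{\phi}=\sum_{i=1}^{N}\int_{0}^{t}\phi_{i}(X)\circ dX^{i}.
\]
The pair $(X,Y^{\phi})$ solves an equation of the form \eqref{eq:sde} on $\R^{N}\times\R$, with the fields
\[
\widetilde{V}_{\alpha}=V_{\alpha}+\phi(V_{\alpha})\,\partial_{z},\qquad0\leqslant\alpha\leqslant d,
\]
where $z$ is the last coordinate. These fields satisfy (A) and do not depend on $z$. Let $O_{\phi}$ be the open set of those $x\in\R^{N}$ for which they satisfy H\"ormander's condition at the points $(x,z)$.

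\begin{lem}\label{lem:form}
For every open set $D\subset\R^{N}$ and every $x\in D$, there is a smooth $1$-form $\phi$ with compact support in $D$ such that $x\in O_{\phi}$.
\end{lem}

\begin{proof}
By (B), $V_{\alpha}(x)\neq0$ for some $0\leqslant\alpha\leqslant d$. Choose coordinates $y^{1},\dots,y^{N}$ near $x$, centred at $x$, in which $V_{\alpha}=\partial_{1}$. Components and derivatives below refer to these coordinates.

The smooth functions $h$ with $\partial_{1}^{r}h(x)=0$ for all $r\geqslant0$ form an ideal $\mathcal{J}$, which is stable under $\partial_{1}$. The formula
\[
[U,U']^{i}=U^{1}\partial_{1}U'^{i}-U'^{1}\partial_{1}U^{i}+\sum_{l\geqslant2}\big(U^{l}\partial_{l}U'^{i}-U'^{l}\partial_{l}U^{i}\big)
\]
shows that the fields $U$ with $U^{2},\dots,U^{N}\in\mathcal{J}$ form a Lie algebra. At $x$ they are all multiples of $\partial_{1}$. By (B) and $N\geqslant2$, this Lie algebra cannot contain all of $V_{0},\dots,V_{d}$. Hence
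\[
\partial_{1}^{r}V_{\beta}^{i}(x)\neq0\qquad\text{for some }0\leqslant\beta\leqslant d,\ i\geqslant2,\ r\geqslant0.
\]
Choose $k\geqslant1$ such that the admissible brackets of length at most $k$ span $\R^{N}$ at $x$. Using a cut-off function, take $\phi$ with compact support in $D$ and
\[
\phi=(y^{1})^{k}\,dy^{i}\qquad\text{near }x.
\]

For fields $U,U'$ and functions $u,u'$ on $\R^{N}$ we have
\[
[U+u\partial_{z},U'+u'\partial_{z}]=[U,U']+(Uu'-U'u)\partial_{z}.
\]
So a bracket of length $n$ of the lifted fields is the corresponding original bracket plus a multiple of $\partial_{z}$, whose coefficient is linear in the derivatives of $\phi$ of order less than $n$. For $n\leqslant k$ these derivatives vanish at $x$. The lifted admissible brackets of length at most $k$ therefore span $\R^{N}\times\{0\}$ at $(x,z)$.

Near $x$ we have $\widetilde{V}_{\alpha}=\partial_{1}$ and $\widetilde{V}_{\beta}=V_{\beta}+(y^{1})^{k}V_{\beta}^{i}\,\partial_{z}$. Thus the $\partial_{z}$-coefficient of the admissible bracket $(\mathrm{ad}\,\widetilde{V}_{\alpha})^{k+r}\widetilde{V}_{\beta}$ at $(x,z)$ is
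\[
\partial_{1}^{k+r}\big((y^{1})^{k}V_{\beta}^{i}\big)(x)=\frac{(k+r)!}{r!}\,\partial_{1}^{r}V_{\beta}^{i}(x)\neq0.
\]
This supplies the remaining direction.
\end{proof}

\begin{prop}\label{prop:simple}
Almost surely, $t\mapsto S_{t}$ is injective on $[0,1]$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:form} and the Lindel\"of property, there is a countable family $\Phi$ of forms such that every open ball $D$ with rational centre and radius is covered by the sets $O_{\phi}$ with $\phi\in\Phi$ and $\operatorname{supp}\phi\subset D$.

Let $a<b<c$ be rationals in $[0,1]$ and let $\phi\in\Phi$. Condition on the past up to time $b$. By the Markov property and Theorem \ref{thm:H}, $X_{c}$ has a conditional density, and on the event $\{X_{b}\in O_{\phi}\}$ so does $Y_{c}^{\phi}$. Hence almost surely, for all such $a,b,c,\phi$,
\begin{equation}
X_{c}\neq X_{b},\qquad\text{and}\qquad X_{b}\in O_{\phi}\ \Longrightarrow\ Y_{c}^{\phi}\neq Y_{a}^{\phi}.\label{eq:nonzero}
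\end{equation}
Fix a sample point at which \eqref{eq:nonzero} holds, and at which \eqref{eq:local} and the last assertion of Lemma \ref{lem:approx} hold for the countably many integrals $\int\phi_{i}(X)\circ dX^{i}$, $\phi\in\Phi$.

Suppose that $S_{s}=S_{t}$ with $s<t$. Then $X_{s}=X_{t}=:x$, and $Y_{s}^{\phi}=Y_{t}^{\phi}$ for every $\phi\in\Phi$. By \eqref{eq:nonzero} there is a rational $b\in(s,t)$ with $X_{b}\neq x$. Using a rational ball which contains $X_{b}$ but not $x$, choose $\phi\in\Phi$ with $X_{b}\in O_{\phi}$ and $x\notin\operatorname{supp}\phi$. By continuity, there are rationals $a\in(s,b)$ and $c\in(b,t)$ such that $X$ avoids $\operatorname{supp}\phi$ during $[s,a]\cup[c,t]$. Then \eqref{eq:local} gives
\[
Y_{a}^{\phi}=Y_{s}^{\phi}=Y_{t}^{\phi}=Y_{c}^{\phi},
\]
which contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{Completing the proof: recovering the trajectory and its parametrization}

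Fix a smooth function $\chi:\R\to\R$ which equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. Let $\mathcal{C}$ be the countable set of functions $\chi\circ p$, where $p$ is a polynomial on $\T$ with rational coefficients. If $K_{0},K_{1}\subset\T$ are disjoint compact sets, the Stone--Weierstrass theorem on $K_{0}\cup K_{1}$ gives such a polynomial with $p<1/3$ on $K_{0}$ and $p>2/3$ on $K_{1}$. So some member of $\mathcal{C}$ equals $0$ near $K_{0}$ and $1$ near $K_{1}$. Define
\[
I_{f,g}=\int_{0}^{1}g(S)\circ df(S),\qquad I=(I_{f,g})_{f,g\in\mathcal{C}}.
\]
For $f=\chi\circ p$ we have $I_{f,g}=\int_{0}^{1}g(S)\chi'(p(S))\circ dp(S)$, so $I$ is $\mathcal{G}_{1}$-measurable by Lemma \ref{lem:approx}. Let $\Omega_{0}$ be an event of probability one on which $S$ is injective and \eqref{eq:local} holds for all the pairs $F=f(S)$, $G=g(S)$ with $f,g\in\mathcal{C}$.

\begin{prop}\label{prop:range}
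On $\Omega_{0}$, a point $\zeta\in\T$ lies outside $S([0,1])$ if and only if there is $g\in\mathcal{C}$, equal to $1$ near $\zeta$, such that $I_{f,g}=0$ for all $f\in\mathcal{C}$.

Consequently, if $\omega,\omega'\in\Omega_{0}$ and $I(\omega)=I(\omega')$, there is an increasing homeomorphism $\rho$ of $[0,1]$ such that
\begin{equation}
X_{t}(\omega)=X_{\rho(t)}(\omega'),\qquad0\leqslant t\leqslant1.\label{eq:rho}
\end{equation}
\end{prop}

\begin{proof}
If $\zeta\notin S([0,1])$, take $g$ equal to $0$ on $S([0,1])$ and to $1$ near $\zeta$. Then every $I_{f,g}$ vanishes by \eqref{eq:local}.

Conversely, let $\zeta\in S([0,1])$ and let $g=1$ near $\zeta$. Then $g(S)=1$ on some interval $[a,b]$ with $a<b$. By injectivity, the compact sets $S([0,a])$ and $S([b,1])$ are disjoint. Take $f$ equal to $0$ on the first and to $1$ on the second. Applying \eqref{eq:local} on $[0,a]$, $[a,b]$ and $[b,1]$ gives
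\[
I_{f,g}=0+\big(f(S_{b})-f(S_{a})\big)+0=1.
\]

If $I(\omega)=I(\omega')$, it follows that $S(\omega)$ and $S(\omega')$ are homeomorphisms of $[0,1]$ onto the same set. They start at the same point. So $\rho=S(\omega')^{-1}\circ S(\omega)$ is a homeomorphism of $[0,1]$ fixing $0$, and is therefore increasing. The words of length one give \eqref{eq:rho}.
\end{proof}

A standard argument turns such uniqueness statements into measurability.

\begin{lem}\label{lem:meas}
Let $\Gamma$ and $\Omega_{1}$ be events with $P(\Omega_{1})=1$. If $1_{\Gamma}$ is constant on each set $\Omega_{1}\cap\{I=v\}$, then $\Gamma\in\mathcal{G}_{1}$.
\end{lem}

\begin{proof}
After discarding a null set, both events are Borel. As $\Omega$ is Polish, there are regular conditional probabilities $P_{v}=P(\,\cdot\,|I=v)$, and for almost every $v$ under the law of $I$, $P_{v}$ is carried by $\Omega_{1}\cap\{I=v\}$. The constant value of $1_{\Gamma}$ on this set is then $P_{v}(\Gamma)$. Thus $1_{\Gamma}=P_{I}(\Gamma)$ almost surely.
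\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\geqslant1$ define stopping times by $\tau_{0}=0$ and
\[
\tau_{k+1}=\inf\{t\in[\tau_{k},1]:\ |X_{t}-X_{\tau_{k}}|=1/n\},\qquad\inf\emptyset=1.
\]
By uniform continuity there is a first index $M$ with $\tau_{M}=1$. Taking integer parts coordinatewise, put
\[
\mathcal{T}^{(n)}=\big(\lfloor nX_{\tau_{0}}\rfloor,\dots,\lfloor nX_{\tau_{M}}\rfloor\big).
\]
Under \eqref{eq:rho} we have $\tau_{k}(\omega')=\rho(\tau_{k}(\omega))$ for all $k$, so that $\mathcal{T}^{(n)}(\omega)=\mathcal{T}^{(n)}(\omega')$. By Proposition \ref{prop:range} and Lemma \ref{lem:meas}, $\mathcal{T}^{(n)}$ is $\mathcal{G}_{1}$-measurable.

Let $\sigma$ be the partition $\tau_{0}<\cdots<\tau_{M}$. On $[\tau_{k},\tau_{k+1}]$, the path $X$ stays within $1/n$ of $X_{\tau_{k}}$, and $\frac{1}{n}\mathcal{T}^{(n)}(\cdot|\sigma)$ stays within $(1+\sqrt{N})/n$ of it. Therefore
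\[
\sup_{0\leqslant t\leqslant1}\Big|X_{t}-\frac{1}{n}\mathcal{T}^{(n)}(t|\sigma)\Big|\leqslant\frac{2+\sqrt{N}}{n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sigma}]
Riemann sums show that $\mathcal{G}_{1}\subset\mathcal{F}_{1}$. For the reverse inclusion, by Lemma \ref{lem:meas} it suffices to show that $\rho$ in \eqref{eq:rho} is the identity whenever $\omega,\omega'$ lie in a suitable event $\Omega_{1}\subset\Omega_{0}$ of probability one.

Put $q=\sum_{\alpha=1}^{d}|V_{\alpha}|^{2}$. The set $\{q=0\}$ is Lebesgue null. (Under Assumption (C) it is empty.) Indeed, $V_{1},\dots,V_{d}$ cannot all vanish to infinite order at a point, since every admissible bracket would then vanish there. So each zero of $q$ lies on one of the countably many hypersurfaces $\{h=0,\ \nabla h\neq0\}$, where $h$ is a partial derivative, of order $0$ or more, of a component of one of $V_{1},\dots,V_{d}$. By Theorem \ref{thm:H} and Fubini's theorem, almost surely $q(X_{s})>0$ for almost every $s$. Let $\kappa=1/q$ on $\{q>0\}$ and $\kappa=0$ elsewhere. Then almost surely, for all $t$,
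\begin{equation}
t=\int_{0}^{t}\kappa(X_{s})\,dQ_{s},\qquad\text{where}\quad Q_{t}=\sum_{i=1}^{N}\langle X^{i}\rangle_{t}=\int_{0}^{t}q(X_{s})\,ds.\label{eq:clock}
\end{equation}

With the stopping times of the previous proof, It\^o's formula gives
\[
Q_{t}^{(n)}:=\sum_{k<M}|X_{\tau_{k+1}\wedge t}-X_{\tau_{k}\wedge t}|^{2}=Q_{t}+2\int_{0}^{t}H_{s}^{(n)}\cdot dX_{s},
\]
where $H_{s}^{(n)}=X_{s}-X_{\tau_{k}}$ on $(\tau_{k},\tau_{k+1}]$. As $|H^{(n)}|\leqslant1/n$, we have $Q^{(n)}\to Q$ uniformly in probability, and hence uniformly almost surely along a fixed subsequence. Let $\Omega_{1}$ be the part of $\Omega_{0}$ on which this convergence and \eqref{eq:clock} hold.

If $\omega,\omega'\in\Omega_{1}$ satisfy \eqref{eq:rho}, then $Q_{t}^{(n)}(\omega)=Q_{\rho(t)}^{(n)}(\omega')$ for all $n$ and $t$, and so $Q_{t}(\omega)=Q_{\rho(t)}(\omega')$. A change of variable in the Lebesgue--Stieltjes integral \eqref{eq:clock} now yields
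\[
t=\int_{0}^{t}\kappa(X_{s}(\omega))\,dQ_{s}(\omega)=\int_{0}^{\rho(t)}\kappa(X_{u}(\omega'))\,dQ_{u}(\omega')=\rho(t).\qedhere
\]
\end{proof}

\begin{rem}
The trajectories $\mathcal{T}^{(n)}$ differ from those of \cite{GQ}, which are read directly from iterated integrals of $1$-forms. Here the explicit step is Proposition \ref{prop:range}, which describes the arc $S([0,1])$ in terms of $S_{1}$, and $\mathcal{T}^{(n)}$ is obtained by following that arc from its initial point. The hypothesis $N\geqslant2$ enters only in Lemma \ref{lem:form}. It is necessary, because for $N=1$ the signature is a function of $X_{1}$.
\end{rem}

\end{document}
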